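\documentclass[twoside,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}[1]{\lambda_{#1}^{(1)}}
\newcommand{\ula}[1]{\underline{\lambda}_{#1}^{(1)}}
\newcommand{\uu}{\underline{u}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\uE}{\underline{\mathcal{E}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Continuity in $p$ by truncation]{On the continuity in $p$ of the
eigenvalues of the $p$-Laplace operator: a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Degiovanni and Marzocchi
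which characterizes, on an arbitrary bounded domain, the continuity in
$p$ of the Dirichlet eigenvalues of the $p$-Laplace operator.
One inequality for the minimum of two functions replaces regularity
theory, the maximum and comparison principles and the approximation
by auxiliary boundary value problems.
\end{abstract}
\maketitle

%--------------------------------------------------------------------

\section{Introduction}
Consider a bounded domain $\Omega\subseteq\R^N$, with arbitrary boundary,
and an exponent $1<p<\infty$. The first Dirichlet eigenvalue of the
$p$-Laplace operator is
\[
\la{p}=\min\left\{D(u):\ u\in W^{1,p}_0(\Omega),\
\int_\Omega|u|^p\,dx=1\right\},
\qquad D(u)=\int_\Omega|\nabla u|^p\,dx\,,
\]
and there is exactly one nonnegative minimizer $u_p$
(see~\cite{lindqvist1990}).

Lindqvist~\cite{lindqvist1993} discovered that $s\mapsto\la{s}$, which is
always continuous from the right, may be discontinuous from the left.
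He asked whether
\begin{equation}
\label{eq:cont}
\lim_{s\to p^-}\la{s}=\la{p}
\end{equation}
is enough to guarantee that
\begin{equation}
\label{eq:grad}
\lim_{s\to p^-}\int_\Omega|\nabla u_s-\nabla u_p|^s\,dx=0\,.
\end{equation}
The reason for the discontinuity is that the space
\[
X_p=W^{1,p}(\Omega)\cap\bigcap_{1<s<p}W^{1,s}_0(\Omega)\,,
\]
written $W^{1,p_-}_0(\Omega)$ in~\cite{dm2015}, may be larger than
$W^{1,p}_0(\Omega)$. Hedberg and Kilpel\"ainen~\cite{hk1999} characterized
the open sets for which the two spaces agree, and applied this to the
stability of the first eigenvalue. Degiovanni and
Marzocchi~\cite[Theorem~4.1]{dm2015} then showed that~\eqref{eq:cont} is
equivalent to $X_p=W^{1,p}_0(\Omega)$ and to five further conditions, and
so answered Lindqvist's question in the affirmative.

The difficulty is to pass from the equality of two numbers to the equality
of two spaces. The proof in~\cite{dm2015}, the only one we know of, first
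treats the eigenvalue problem in $X_p$ by means of an $L^\infty$ estimate,
the $C^1$ regularity theory and the strong maximum principle. It then
establishes comparison and continuous dependence for $-\Delta_pw=f$ in
$X_p$. Finally, through two approximations of the datum, it carries the
property of belonging to $W^{1,p}_0(\Omega)$ from the eigenfunction to the
solution with $f=1$, then to the solutions with bounded $f$, and then to
all of $X_p$.

Our purpose is to show that none of these tools is needed. Write $\wedge$
and $\vee$ for minimum and maximum. If~\eqref{eq:cont} holds, passing to
the limit in the Poincar\'e inequality of $W^{1,s}_0(\Omega)$ gives
$D(w)\geq\la{p}\int_\Omega|w|^p\,dx$ for all $w\in X_p$. Hence
$D(v\vee ku_p)\geq D(ku_p)$ whenever $0\leq v\in X_p$ and $k>0$, so that
\[
D(v\wedge ku_p)=D(v)+D(ku_p)-D(v\vee ku_p)\leq D(v)\,.
\]
The functions $v\wedge ku_p$ are therefore bounded in $W^{1,p}_0(\Omega)$.
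They tend to $v$ as $k\to\infty$, because $u_p>0$ a.e., and so
$v\in W^{1,p}_0(\Omega)$. The same inequality also proves the positivity
just used (see Lemma~\ref{lem:trunc}) and makes regularity unnecessary in
the proof of uniqueness of the first eigenfunction in $X_p$.

The full characterization is Theorem~\ref{thm:char}. We also prove the
other three results announced in the introduction of~\cite{dm2015}: the
description of the left limits (Theorem~\ref{thm:lim}), the answer to
Lindqvist's question (Corollary~\ref{cor:conv}) and the consequence for
higher eigenvalues (Corollary~\ref{cor:high}). Only textbook facts on
Sobolev spaces are assumed.

Several ingredients are borrowed. The inequality $D(v\wedge u)\leq D(v)$,
and its use to prove positivity, are familiar for excessive functions of
Dirichlet forms; see~\cite{schmidt2017} and, for nonlinear
forms,~\cite{sz2025}. The simplification comes from applying it to the pair
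$W^{1,p}_0(\Omega)\subseteq X_p$. The compactness argument of
Lemma~\ref{lem:comp} and the use of midpoints in Theorem~\ref{thm:lim}
follow~\cite{lindqvist1993,dm2015}. The Appendix starts from the convexity
argument of~\cite{ds1987,bk2002} (see also~\cite{bf2014}).

%--------------------------------------------------------------------

\section{Minimizers and truncations in the larger space}
\label{sect:large}
From now on $1<p<\infty$ and $\Omega\subseteq\R^N$ is nonempty, bounded and
open; it is connected only when we say so. We write $\|\cdot\|_s$ for the
norm of $L^s(\Omega)$ and $|A|$ for the measure of $A$. Inequalities between
functions are meant a.e.

Besides the Poincar\'e inequality, the Rellich theorem and the chain and
product rules, we use the following standard facts, valid for $1<s<\infty$
(see e.g.~\cite[Chapter~7]{gt} and~\cite[Chapter~1]{hkm}).
\begin{itemize}
\item[$(S_1)$]
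If $v_h\in W^{1,s}_0(\Omega)$, $v_h\to v$ in $L^1(\Omega)$ and
$\ell=\liminf_h\|\nabla v_h\|_s<\infty$, then $v\in W^{1,s}_0(\Omega)$ and
$\|\nabla v\|_s\leq\ell$.
\item[$(S_2)$]
Both $W^{1,s}(\Omega)$ and $W^{1,s}_0(\Omega)$ are stable under $\wedge$
and $\vee$. The pair $(\nabla(u\wedge v),\nabla(u\vee v))$ equals
$(\nabla u,\nabla v)$ a.e.\ on $\{u\leq v\}$ and $(\nabla v,\nabla u)$
a.e.\ on $\{u\geq v\}$.
\item[$(S_3)$]
If $u\in W^{1,s}_0(\Omega)$ and $0\leq v\in W^{1,s}(\Omega)$, then
$v\wedge u\in W^{1,s}_0(\Omega)$.
\end{itemize}
The first is weak compactness. The third follows from the first two,
since $v\wedge\varphi$ has compact support for
$\varphi\in C^\infty_c(\Omega)$.

By its definition, $X_p$ is a closed subspace of $W^{1,p}(\Omega)$, stable
under $\wedge$ and $\vee$, and
$W^{1,p}_0(\Omega)\subseteq X_p\subseteq W^{1,s}_0(\Omega)$ for $1<s<p$.

\begin{lem}
\label{lem:comp}
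Let $p_h\to p$ and $v_h\in X_{p_h}$, with
$\ell=\liminf_h\|\nabla v_h\|_{p_h}<\infty$. Then there is $v\in X_p$ with
$\|\nabla v\|_p\leq\ell$ such that, along a subsequence, $v_h\to v$ in
$L^p(\Omega)$ and $\|v_h\|_{p_h}\to\|v\|_p$.
\end{lem}
\begin{proof}
We may suppose that $\|\nabla v_h\|_{p_h}\to\ell$. If $1<s<p$, for large
$h$ we have $v_h\in W^{1,s}_0(\Omega)$ and
\[
\|\nabla v_h\|_s\leq|\Omega|^{1/s-1/p_h}\,\|\nabla v_h\|_{p_h}\,.
\]
For $s$ near $p$, the space $W^{1,s}_0(\Omega)$ is compactly embedded in
$L^q(\Omega)$ for some $q>p$. So a subsequence has a limit $v$ in
$L^q(\Omega)$, which gives the two convergences. By $(S_1)$, for every
$1<s<p$ we have $v\in W^{1,s}_0(\Omega)$ and
$\|\nabla v\|_s\leq|\Omega|^{1/s-1/p}\,\ell$. Let $s\to p^-$ and apply
Fatou's lemma.
\end{proof}

Following~\cite{dm2015}, put
\[
\ula{p}=\inf\left\{D(u):\ u\in X_p,\ \|u\|_p=1\right\}\leq\la{p}\,.
\]
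By Lemma~\ref{lem:comp} with $p_h=p$ the infimum is attained, and so it is
positive. Taking the absolute value, we obtain a nonnegative minimizer.
Any such minimizer will be called a \emph{ground state} of $X_p$.

Since $\ula{p}>0$, the strictly convex $C^1$ functional
$J(v)=\frac1pD(v)-\int_\Omega v\,dx$ is coercive on $X_p$. Its minimizer
$\tau$, the \emph{torsion function} of $X_p$, is thus the only solution in
$X_p$ of
\begin{equation}
\label{eq:tors}
\int_\Omega|\nabla\tau|^{p-2}\nabla\tau\cdot\nabla v\,dx=\int_\Omega v\,dx
\qquad\forall v\in X_p\,.
\end{equation}
We have $\tau\geq0$, because $J(|\tau|)\leq J(\tau)$. By~\eqref{eq:tors},
$\tau$ does not vanish identically on any component of $\Omega$.

\begin{defn}
A \emph{superminimizer} of $X_p$ is a nonnegative $u\in X_p$ such that
\[
D(w)\geq D(u)\qquad\text{for every $w\in X_p$ with $w\geq u$}\,.
\]
\end{defn}
The name comes from nonlinear potential theory (see~\cite{km2002}), but
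here $w-u$ need not belong to $W^{1,p}_0(\Omega)$. Every ground state $u$ is
a superminimizer, since $w\geq u$ gives
$D(w)\geq\ula{p}\|w\|_p^p\geq\ula{p}=D(u)$. So is $\tau$, since
$w\geq\tau$ gives $D(w)-D(\tau)\geq p\int_\Omega(w-\tau)\,dx\geq0$.

The next lemma is the heart of the proof.

\begin{lem}
\label{lem:trunc}
Every superminimizer $u$ of $X_p$ has these properties:
\begin{itemize}
\item[$(a)$]
$D(v\wedge ku)\leq D(v)$ for all $v\in X_p$ and $k>0$;
\item[$(b)$]
$\nabla(1\wedge ku)\to0$ in $L^1_{loc}(\Omega)$ as $k\to\infty$, and on each
component of $\Omega$ either $u=0$ a.e.\ or $u>0$ a.e.;
\item[$(c)$]
if $u>0$ a.e.\ and $u\in W^{1,p}_0(\Omega)$, then $X_p=W^{1,p}_0(\Omega)$.
\end{itemize}
\end{lem}
\begin{proof}
$(a)$ By $(S_2)$ we have
\[
D(v\wedge ku)+D(v\vee ku)=D(v)+D(ku)\,,
\]
and $D(v\vee ku)\geq D(ku)$, because $ku$ is also a superminimizer.

$(b)$ Given a compact $K\subseteq\Omega$, choose $v\in C^\infty_c(\Omega)$
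equal to $1$ near $K$. Then $\nabla(1\wedge ku)$ agrees with
$\nabla(v\wedge ku)$ on $K$ and vanishes a.e.\ outside $\{0<u<1/k\}$.
By $(a)$ and H\"older's inequality,
\[
\int_K|\nabla(1\wedge ku)|\,dx\leq
\|\nabla v\|_p\,\bigl|\{0<u<1/k\}\bigr|^{1-1/p}\longrightarrow0\,.
\]
The characteristic function of $\{u>0\}$ is the limit of $1\wedge ku$ in
$L^1(\Omega)$. Hence its distributional gradient is zero, and it is constant
on each component.

$(c)$ Let $0\leq v\in X_p$. The functions $v\wedge ku$ belong to
$W^{1,p}_0(\Omega)$ by $(S_3)$ and tend to $v$ in $L^1(\Omega)$ as
$k\to\infty$. By $(a)$ and $(S_1)$, $v\in W^{1,p}_0(\Omega)$. For a general
$v\in X_p$, write $v=v^+-v^-$.
\end{proof}

\begin{prop}
\label{prop:uniq}
If $\Omega$ is connected, $X_p$ has exactly one ground state, which will be
denoted by $\uu_p$.
\end{prop}
This follows from convexity and Lemma~\ref{lem:trunc}$(b)$; the short
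computation is in the Appendix.

%--------------------------------------------------------------------

\section{Behavior as the exponent increases to $p$}
\label{sect:left}
The two statements of this section are Theorems~3.2 and~3.5
of~\cite{dm2015}.

\begin{thm}
\label{thm:lim}
We have
\begin{equation}
\label{eq:lim}
\lim_{s\to p^-}\ula{s}=\lim_{s\to p^-}\la{s}=\ula{p}
\end{equation}
and, when $\Omega$ is connected,
\begin{equation}
\label{eq:strong}
\lim_{s\to p^-}\int_\Omega|\nabla\uu_s-\nabla\uu_p|^s\,dx=
\lim_{s\to p^-}\int_\Omega|\nabla u_s-\nabla\uu_p|^s\,dx=0\,.
\end{equation}
\end{thm}
\begin{proof}
A ground state $u$ of $X_p$ lies in $W^{1,s}_0(\Omega)$ for $s<p$. Therefore
\[
\ula{s}\leq\la{s}\leq\frac{\|\nabla u\|_s^s}{\|u\|_s^s}
\longrightarrow\ula{p}\qquad\text{as $s\to p^-$}\,.
\]
Let $(p_h)$ increase strictly to $p$. It suffices to prove each assertion
along a subsequence. Let $v_h\geq0$, with $\|v_h\|_{p_h}=1$, be a minimizer
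for $\ula{p_h}$ (respectively, for $\la{p_h}$). By Lemma~\ref{lem:comp}, a
subsequence converges in $L^p(\Omega)$ to some $v\in X_p$ with $v\geq0$,
$\|v\|_p=1$ and
\[
\ula{p}\leq D(v)\leq\liminf_h\|\nabla v_h\|_{p_h}^{p_h}
\leq\limsup_h\|\nabla v_h\|_{p_h}^{p_h}\leq\ula{p}\,.
\]
This proves~\eqref{eq:lim}. It also shows that $v$ is a ground state, so
that $v=\uu_p$ if $\Omega$ is connected.

For~\eqref{eq:strong}, which is needed only in Corollary~\ref{cor:conv}, fix
$\eps>0$. There is $C>0$ such that, for all $a,b\in\R^N$ and $s\in[p_1,p]$,
\begin{equation}
\label{eq:conv}
|a-b|^s\leq\eps\,(|a|^s+|b|^s)
+C\left[|a|^s+|b|^s-2\left|\frac{a+b}2\right|^s\right].
\end{equation}
Indeed, the square bracket is nonnegative, and by homogeneity we may assume
$|a|^s+|b|^s=1$. The triples $(s,a,b)$ which also satisfy $|a-b|^s\geq\eps$
form a compact set, on which the bracket is continuous and, by strict
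convexity, positive.

Integrate~\eqref{eq:conv} with $s=p_h$, $a=\nabla v_h$ and $b=\nabla v$. The
integrals of $|a|^s$ and $|b|^s$ both tend to $D(v)$. Since
$(v_h+v)/2\to v$ in $L^p(\Omega)$, Lemma~\ref{lem:comp} shows that the
integral of $|(a+b)/2|^s$ has lower limit at least $D(v)$. Hence
\[
\limsup_h\int_\Omega|\nabla v_h-\nabla v|^{p_h}\,dx\leq2\eps D(v)\,,
\]
and $\eps$ is arbitrary.
\end{proof}

For $v\in L^1_{loc}(\Omega)$, let $\E_s(v)$ be $\|\nabla v\|_s$ if
$v\in W^{1,s}_0(\Omega)$ and $+\infty$ otherwise. Define $\uE_s$ in the same
way, with $X_s$ in place of $W^{1,s}_0(\Omega)$. Recall that functionals
$f_h$ on $L^1_{loc}(\Omega)$ \emph{$\Gamma$-converge} to $f$ if, for each
$v$, one has $\liminf_hf_h(v_h)\geq f(v)$ for every sequence $v_h\to v$,
and $f_h(v_h)\to f(v)$ for at least one such sequence. These conditions
determine $f$.

\begin{prop}
\label{prop:gamma}
If $(p_h)$ increases strictly to $p$, then both $(\E_{p_h})$ and
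$(\uE_{p_h})$ $\Gamma$-converge to $\uE_p$.
\end{prop}
\begin{proof}
The lower bound is contained in Lemma~\ref{lem:comp}, as
$\E_{p_h}\geq\uE_{p_h}$. For the second condition take $v_h=v$. If
$v\in X_p$, both functionals have the value $\|\nabla v\|_{p_h}$, which
tends to $\|\nabla v\|_p$. Otherwise both values tend to $+\infty$ by the
lower bound.
\end{proof}

%--------------------------------------------------------------------

\section{Characterizations of the continuity from the left}
\label{sect:char}
We come to the main theorem, which is~\cite[Theorem~4.1]{dm2015}.

\begin{thm}
\label{thm:char}
Let $\Omega$ be bounded, open and connected and let $1<p<\infty$. Then each
of the following conditions implies all the others:
\begin{itemize}
\item[$(a)$] $\lim\limits_{s\to p^-}\la{s}=\la{p}$;
\item[$(b)$] $(\E_{p_h})$ $\Gamma$-converges to $\E_p$ whenever $(p_h)$
increases strictly to $p$;
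\item[$(c)$] $X_p=W^{1,p}_0(\Omega)$;
\item[$(d)$] $\ula{p}=\la{p}$;
\item[$(e)$] $\uu_p=u_p$;
\item[$(f)$] $\uu_p\in W^{1,p}_0(\Omega)$;
\item[$(g)$] the solution $\tau\in X_p$ of~\eqref{eq:tors} lies in
$W^{1,p}_0(\Omega)$.
\end{itemize}
\end{thm}
\begin{proof}
Formula~\eqref{eq:lim} gives $(a)\Leftrightarrow(d)$ and
Proposition~\ref{prop:gamma} gives $(b)\Leftrightarrow(c)$. The implications
$(c)\Rightarrow(d)$, $(c)\Rightarrow(g)$ and $(e)\Rightarrow(f)$ are
trivial. Under $(d)$ the function $u_p$ is a ground state of $X_p$, so
$(d)\Rightarrow(e)$.

Finally, $\uu_p$ and $\tau$ are nonzero superminimizers of $X_p$. They are
positive a.e.\ by Lemma~\ref{lem:trunc}$(b)$, so
Lemma~\ref{lem:trunc}$(c)$ gives both $(f)\Rightarrow(c)$ and
$(g)\Rightarrow(c)$.
\end{proof}

\begin{rem}
The proof shows that one more equivalent condition is that
$W^{1,p}_0(\Omega)$ contains some nonzero superminimizer of $X_p$.
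Moreover, $\tau>0$ a.e.\ even if $\Omega$ is disconnected. In that case we
thus retain
$(b)\Leftrightarrow(c)\Leftrightarrow(g)\Rightarrow(d)\Leftrightarrow(a)$,
as in~\cite[Remark~4.2]{dm2015}.
\end{rem}

The answer to Lindqvist's question, \cite[Corollary~4.4]{dm2015}, follows
at once.

\begin{cor}
\label{cor:conv}
If $\Omega$ is connected, then~\eqref{eq:cont} and~\eqref{eq:grad} are
equivalent.
\end{cor}
\begin{proof}
Under~\eqref{eq:cont} we have $\uu_p=u_p$, so~\eqref{eq:strong}
gives~\eqref{eq:grad}. Conversely, \eqref{eq:grad} and the triangle
inequality give $\|\nabla u_s\|_s-\|\nabla u_p\|_s\to0$, and
hence~\eqref{eq:cont}.
\end{proof}

%--------------------------------------------------------------------

\section{Continuity of higher eigenvalues}
\label{sect:high}
In~\cite[Corollary~6.2]{dm2015} the result below is derived from
Theorem~\ref{thm:char} and the theory of minimax values under
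$\Gamma$-convergence~\cite{cd2007,dm2014}. To keep the paper
self-contained, we replace that theory with a direct finite dimensional
reduction in the same spirit, using Schauder's projection.

Let $i$ be an index, such as the Krasnosel'ski\u{\i} genus, defined on the
nonempty compact symmetric subsets of normed spaces which avoid the origin.
We only require that $i(\pi(K))\geq i(K)$ when $\pi$ is odd, continuous and
nowhere zero on $K$, and that the unit sphere of an $m$-dimensional space has
index $m$. Given $m\geq1$, call such a set $K$ \emph{$s$-admissible} if it is
compact in $W^{1,s}_0(\Omega)$ and $i(K)\geq m$, and put
\[
\lambda_s^{(m)}=\inf_{K\ s\text{-admissible}}\ \max_{u\in K}R_s(u)\,,
\qquad R_s(u)=\frac{\|\nabla u\|_s^s}{\|u\|_s^s}\,.
\]
By radial projection, one may equally require $\|u\|_s=1$ on $K$, as is done
in~\cite{dm2015}.

\begin{cor}
\label{cor:high}
If $\Omega$ is connected, then~\eqref{eq:cont} holds if and only if
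$\lim_{s\to p}\lambda_s^{(m)}=\lambda_p^{(m)}$ for every $m\geq1$.
\end{cor}
\begin{proof}
Only one implication needs proof. Assume~\eqref{eq:cont}, so that
$X_p=W^{1,p}_0(\Omega)$, and fix $0<\eps<1/2$ and
\[
L>\min\Bigl\{\lambda_p^{(m)},\ \liminf_{s\to p}\lambda_s^{(m)}\Bigr\}\,.
\]
There are exponents $p_h\to p$, possibly all equal to $p$, and
$p_h$-admissible sets $K_h$ on which $\|u\|_{p_h}=1$ and $R_{p_h}(u)\leq L$.

The set $B=\{u\in W^{1,p}_0(\Omega):\|u\|_p=1,\ D(u)\leq L\}$ is compact in
$L^p(\Omega)$. So there is a finite symmetric set
$F\subseteq C^\infty_c(\Omega)$, whose elements satisfy $\|f\|_p=1$ and
$D(f)\leq L+\eps$, such that the open $\eps$-neighborhood $U$ of $F$ in
$L^p(\Omega)$ contains $B$. The map $P:U\to\operatorname{span}F$ given by
\[
P(u)=\frac{\sum_{f\in F}(\eps-\|u-f\|_p)^+\,f}
{\sum_{f\in F}(\eps-\|u-f\|_p)^+}
\]
is odd and continuous. By convexity, $D(P(u))\leq L+\eps$ and
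$\|P(u)-u\|_p<\eps$. In particular $\|P(u)\|_p>1-2\eps$.

We have $K_h\subseteq U$ for large $h$. Otherwise, by Lemma~\ref{lem:comp}
and $X_p=W^{1,p}_0(\Omega)$, some points of the sets $K_h\setminus U$ would
converge in $L^p(\Omega)$ to a point of $B$. Fix such an $h$, so large that
$W^{1,p_h}_0(\Omega)$ embeds in $L^p(\Omega)$. Then $P(K_h)$ is compact in the
finite dimensional space $\operatorname{span}F$, it is $s$-admissible for
every $s$, and $R_s\to R_p$ uniformly on it as $s\to p$. Therefore
\[
\max\Bigl\{\lambda_p^{(m)},\ \limsup_{s\to p}\lambda_s^{(m)}\Bigr\}
\leq\max_{P(K_h)}R_p\leq\frac{L+\eps}{(1-2\eps)^p}\,.
\]
Now let $\eps\to0$ and let $L$ decrease to its lower bound.
\end{proof}

%--------------------------------------------------------------------

\section{Appendix}
\label{sect:app}
\begin{proof}[Proof of Proposition~\ref{prop:uniq}]
Let $u$ and $v$ be ground states of $X_p$. They are positive a.e.\ by
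Lemma~\ref{lem:trunc}$(b)$. The function $w=(u^p+v^p)^{1/p}$ belongs to
$X_p$ and
\[
\frac{\nabla w}{w}=\frac{u^p}{w^p}\,\frac{\nabla u}{u}
+\frac{v^p}{w^p}\,\frac{\nabla v}{v}\,.
\]
To see this, apply the chain rule to $(|u|^p+|v|^p+\eps^p)^{1/p}-\eps$, a
$C^1$ function of $(u,v)$ which has bounded gradient and vanishes at the
origin, and let $\eps\to0^+$ by dominated convergence.

The right hand side is a convex combination, so
$|\nabla w|^p\leq|\nabla u|^p+|\nabla v|^p$. On the other hand,
\[
D(w)\geq\ula{p}\|w\|_p^p=2\ula{p}=D(u)+D(v)\,.
\]
Thus equality holds a.e. It follows that $2^{-1/p}w$ is a ground state, so
that $w$ is a superminimizer, and, by strict convexity, that
$\nabla u/u=\nabla v/v=\nabla w/w$ a.e. Since $0<u\leq w$, the product rule
applies to $u/(w\vee\frac1k)$ and yields
\[
\nabla\left(\frac{u}{w\vee\frac1k}\right)=\frac uw\,\nabla(1\wedge kw)\,;
\]
indeed, both sides vanish where $w>1/k$ and equal $k\nabla u$ elsewhere.
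As $k\to\infty$, the right hand side tends to $0$ in $L^1_{loc}(\Omega)$ by
Lemma~\ref{lem:trunc}$(b)$, while $u/(w\vee\frac1k)\to u/w$ in
$L^1(\Omega)$. Hence $u/w$ is constant, and the normalization gives
$u=2^{-1/p}w$. The same is true of $v$, so $u=v$.
\end{proof}

Parts $(a)$ and $(b)$ of Lemma~\ref{lem:trunc} and the proof above remain
valid, word for word, with $W^{1,p}_0(\Omega)$ in place of $X_p$. They
therefore also give the classical uniqueness and a.e.\ positivity of $u_p$
quoted in the Introduction.

%--------------------------------------------------------------------

\begin{thebibliography}{99}

\bibitem{bk2002}
\textsc{M.~Belloni and B.~Kawohl},
A direct uniqueness proof for equations involving the $p$-Laplace operator,
\textit{Manuscripta Math.} \textbf{109} (2002), 229--231.

\bibitem{bf2014}
\textsc{L.~Brasco and G.~Franzina},
Convexity properties of Dirichlet integrals and Picone-type inequalities,
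\textit{Kodai Math. J.} \textbf{37} (2014), 769--799.

\bibitem{cd2007}
\textsc{T.~Champion and L.~De Pascale},
Asymptotic behaviour of nonlinear eigenvalue problems involving
$p$-Laplacian-type operators,
\textit{Proc. Roy. Soc. Edinburgh Sect.~A} \textbf{137} (2007), 1179--1195.

\bibitem{dm2014}
\textsc{M.~Degiovanni and M.~Marzocchi},
Limit of minimax values under $\Gamma$-convergence,
\textit{Electron. J. Differential Equations} \textbf{2014}, no.~266.

\bibitem{dm2015}
\textsc{M.~Degiovanni and M.~Marzocchi},
On the dependence on $p$ of the variational eigenvalues of the $p$-Laplace
operator, \textit{Potential Anal.} \textbf{43} (2015), 593--609.
Statements are numbered as in arXiv:1504.07403.

\bibitem{ds1987}
\textsc{J.~I.~D\'{\i}az and J.~E.~Sa\'a},
Existence et unicit\'e de solutions positives pour certaines \'equations
elliptiques quasilin\'eaires,
\textit{C. R. Acad. Sci. Paris S\'er.~I Math.} \textbf{305} (1987), 521--524.

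\bibitem{gt}
\textsc{D.~Gilbarg and N.~S.~Trudinger},
\textit{Elliptic partial differential equations of second order},
2nd ed., Springer, Berlin, 1983.

\bibitem{hk1999}
\textsc{L.~I.~Hedberg and T.~Kilpel\"ainen},
On the stability of Sobolev spaces with zero boundary values,
\textit{Math. Scand.} \textbf{85} (1999), 245--258.

\bibitem{hkm}
\textsc{J.~Heinonen, T.~Kilpel\"ainen and O.~Martio},
\textit{Nonlinear potential theory of degenerate elliptic equations},
Oxford University Press, New York, 1993.

\bibitem{km2002}
\textsc{J.~Kinnunen and O.~Martio},
Nonlinear potential theory on metric spaces,
\textit{Illinois J. Math.} \textbf{46} (2002), 857--883.

\bibitem{lindqvist1990}
\textsc{P.~Lindqvist},
On the equation
$\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$,
\textit{Proc. Amer. Math. Soc.} \textbf{109} (1990), 157--164;
addendum, \textbf{116} (1992), 583--584.

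\bibitem{lindqvist1993}
\textsc{P.~Lindqvist},
On non-linear Rayleigh quotients,
\textit{Potential Anal.} \textbf{2} (1993), 199--218.

\bibitem{schmidt2017}
\textsc{M.~Schmidt},
Energy forms, arXiv:1703.04883.

\bibitem{sz2025}
\textsc{M.~Schmidt and I.~Zimmermann},
The extended Dirichlet space and criticality theory for nonlinear Dirichlet
forms, arXiv:2501.18391.

\end{thebibliography}

\end{document}
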